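# Optimal Pricing in Networks with Floors, Caps and Menus

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells a divisible good to consumers who benefit from their neighbors' usage, and each consumer's price must come from a prescribed set. Candogan, Bimpikis and Ozdaglar expressed the optimal prices through Bonacich centrality when utilities are linear-quadratic and prices are unrestricted. Their formula is valid exactly when the profit is strictly concave, which can fail in directed networks. We first solve the problem without concavity of the profit, for concave marginal utilities and with individual price floors and caps. The optimum is unique and is the only price vector that serves all consumers and meets the first-order conditions. For linear-quadratic utilities it obeys a Bonacich formula in a reweighted network, and it can be computed exactly in polynomial time. Second, we show that any gap in the set of admissible prices makes the problem as hard to approximate as MAX-DICUT. We match this bound for finite menus of any size that price no consumer out. When profits are nonnegative we obtain 87.446% of the optimum, whereas 87.461% is NP-hard under the Unique Games Conjecture. Finally, we determine up to a factor of two the value of network information to a seller who cannot price below cost.

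## 1. Introduction

Influence in a social network is often one-sided. A few users of an online service may be followed by thousands whom they do not follow in return. A seller who knows this would like to give the few a deep discount and recover it from the many. She is rarely free to name any price, however. She may be unable to pay her customers, a regulator may cap her markups, or she may have to use a short price list. This paper asks what she should charge under such restrictions, and when the answer can be computed.

Our starting point is the model of Candogan, Bimpikis and Ozdaglar (2012), henceforth CBO. (Statements and theorem numbers refer to their arXiv version.) Their main result, Theorem 2, gives the optimal individual prices for linear-quadratic utilities as a nominal price, plus a markup, minus a discount. The last two terms are governed by Bonacich centrality. The formula comes from first-order conditions, and it needs the profit to be concave. One agent with many followers is enough to destroy concavity, and the formula can then lose money. In such networks the problem has a solution only if prices are restricted, and the seller faces a nonconcave program.

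First, we solve this program when each price is confined to an interval. We allow nonlinear utilities, including network effects that saturate. The restrictions act by attaching a positive weight to each consumer, and the network rescaled by these weights always has the positive definiteness that the original network may lack. Consequently the first-order conditions identify a unique global optimum. For linear-quadratic utilities we obtain a centrality formula, which is that of CBO when all weights equal one, and an exact polynomial time algorithm.

Second, we consider price sets with gaps. For two prices, CBO prove NP-hardness and approximate the profit within 0.878 after adding an instance-dependent constant to it. We remove the constant, allow each consumer her own menu of any size, and show that the best achievable ratio is exactly that of MAX-DICUT. For symmetric networks it is exactly that of MAX-CUT. Finally, we estimate the value of knowing the network without the positive definiteness assumption that CBO use for this purpose.

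Several papers extend the analysis of CBO and the related one of Bloch and Quérou (2013). Closest to our first result is Li and Zhou (2025), who allow any closed convex set of price vectors. They assume a symmetric network and linear-quadratic utilities, so that the profit is concave and the optimum is a projection. Cai et al. (2024) study the value of network information under a concave interaction function. Bracale and Michailidis (2026) allow signed links and a class of nonlinear utilities that is not comparable with ours. They prove uniqueness of the consumption equilibrium, bound the prices of particular agents, and give a learning algorithm that uses revenue maximization as a subroutine. To our knowledge, global optimality and exact solvability under floors and caps in directed networks are new even for linear-quadratic utilities. In a different model, with sequential offers, Fotakis and Siminelakis (2011) use semidefinite programs patterned on MAX-DICUT to choose who receives a good for free.

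We borrow several techniques. Quadratic programs whose cross terms all have the favorable sign are known to have hidden convexity (Zhang 2000, Kim and Kojima 2003). Price bounds do not have this form, and we bring them to it by multiplying each floor by a quantity and reading each cap as rationing. The representation of submodular quadratics by cuts goes back to Hammer (1965); see Du (2026) for continuous variables. Encoding ordered labels by thresholds is familiar from Ishikawa (2003). We use the rounding of Goemans and Williamson (1995) and the MAX-DICUT bounds of Brakensiek et al. (2023). What we add to these is a lossless way of returning to the menus. The estimate of Section 5 was suggested by the capacity bounds of Benjamini et al. (1995).

Section 2 describes the model and Section 3 the consumption stage. Section 4 treats intervals (Subsection 4.1), sets with a gap (Subsection 4.2) and finite menus (Subsection 4.3). Section 5 concerns the value of network information, and Section 6 concludes. All proofs are in the Appendix.

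## 2. Model

The agents form a set $\mathcal I=\{1,\dots,n\}$. Agent $i$ buys $x_i\ge0$ units at the unit price $p_i$ and has utility $V_i(\mathbf x)-p_ix_i$. Her marginal utility $\phi_i=\partial V_i/\partial x_i$ is continuously differentiable on $\mathbb R^n_+$, and we set $a_i=\phi_i(\mathbf 0)$. The network is a nonnegative matrix $G=[g_{ij}]$ with zero diagonal, and $\Lambda=\operatorname{diag}(2b_1,\dots,2b_n)$ with $b_i>0$. Inequalities between vectors or matrices, strict or weak, hold entry by entry.

The game has two stages.

**Stage 1 (Pricing):** The monopolist, whose marginal cost is $c$, selects $\mathbf p\in\mathbf P=P_1\times\dots\times P_n$. She earns $\sum_i(p_i-c)x_i$.

**Stage 2 (Consumption):** The agents observe $\mathbf p$ and play a Nash equilibrium in quantities.

**Assumption 1.** *The spectral radius of $\Lambda^{-1}G$ is less than one. Each $\phi_i$ is concave and satisfies $\partial\phi_i/\partial x_i\le-2b_i$ and $0\le\partial\phi_i/\partial x_j\le g_{ij}$ for $j\ne i$.*

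**Assumption 2.** *$a_i>c$ for every $i$.*

The *linear-quadratic* case is $\phi(\mathbf x)=\mathbf a-(\Lambda-G)\mathbf x$. CBO study it under Assumption 2 and the condition $b_i>\sum_jg_{ij}$, which implies Assumption 1. A nonlinear example is
$$V_i(\mathbf x)=a_ix_i-b_ix_i^2+x_i\log\Big(1+\sum_jg_{ij}x_j\Big).$$

## 3. Consumption Equilibria

Let $A=(\Lambda-G)^{-1}$, which is nonnegative by Assumption 1. Let $M(\mathbf x)$ be the matrix with entries $-\partial\phi_i/\partial x_j$. In the linear-quadratic case $M(\mathbf x)=\Lambda-G$. The following lemma is standard.

**Lemma 1.** *Under Assumption 1, each $\mathbf p\in\mathbb R^n$ induces exactly one equilibrium $\mathbf x(\mathbf p)$. It is the only solution of*
$$\mathbf x\ge\mathbf 0,\qquad \phi(\mathbf x)\le\mathbf p,\qquad x_i\,(p_i-\phi_i(\mathbf x))=0\quad\text{for all }i. \tag{1}$$
*Moreover, $M(\mathbf x)$ and all its principal submatrices have nonnegative inverses, for every $\mathbf x\geq\mathbf 0$.*

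We write $\Pi(\mathbf p)=(\mathbf p-c\mathbf 1)^T\mathbf x(\mathbf p)$ for the profit.

## 4. Optimal Pricing

### 4.1. Price Discrimination with Floors and Caps

For linear-quadratic utilities and $\mathbf P=\mathbb R^n$, Theorem 2 of CBO prescribes
$$\mathbf p=\mathbf a-(\Lambda-G)\Big(\Lambda-\frac{G+G^T}2\Big)^{-1}\frac{\mathbf a-c\mathbf 1}2. \tag{2}$$
To see its limits, take a star in which agent 1 influences 100 followers with weight one and there are no other links. Let $a_i=1$, $b_i=2$ and $c=0$, so that the hypotheses of CBO hold. Formula (2) charges the center $13$ and each follower $-1$, and the profit is $-50$. Corollary 1 below shows that no unrestricted optimum exists in this network. We therefore admit bounds on prices.

**Assumption 3.** *Each $P_i$ is a nonempty closed interval with endpoints $\ell_i\le h_i$, where $-\infty\le\ell_i<a_i$ and $c<h_i\le\infty$.*

Thus a floor does not exclude an isolated consumer, and a cap leaves some margin. Unrestricted prices are allowed, as is a ban on selling below cost.

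**Definition 1 (Balanced Prices).** Let $\mathbf p\in\mathbf P$ and suppose that $\mathbf x=\mathbf x(\mathbf p)>\mathbf 0$. The *weight* of agent $i$ is $\theta_i=z_i/x_i$, where $\mathbf z=M(\mathbf x)^{-T}(\mathbf p-c\mathbf 1)$. Such a vector $\mathbf p$ is *balanced* if $p_i=\ell_i$ whenever $\theta_i>1$, and $p_i=h_i$ whenever $\theta_i<1$.

A marginal discount to agent $i$ costs the seller $x_i$ and brings in $z_i$ through additional sales across the network. The weight is therefore the return on that discount. We write $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_n)$. Our main result is the following.

**Theorem 1.** *Let Assumptions 1, 2 and 3 hold.*

1. *A price vector is optimal if and only if it is balanced.*
2. *There is at most one such vector, and there is one whenever all floors are finite.*
3. *Let $\mathbf p^*$ be balanced, with $\mathbf x^*=\mathbf x(\mathbf p^*)$ and $M=M(\mathbf x^*)$. Then all weights are positive, $\Theta M+M^T\Theta$ is positive definite, and every $\mathbf p\in\mathbf P$ satisfies*
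$$\Pi(\mathbf p)\le\Pi(\mathbf p^*)-(\mathbf x(\mathbf p)-\mathbf x^*)^T\,\Theta M\,(\mathbf x(\mathbf p)-\mathbf x^*). \tag{3}$$

No definiteness is assumed of $M+M^T$. In the star with nonnegative prices, charge the center $0$ and each follower $5/8$. The center has weight $125/8$ and each follower has weight $1$. These prices are therefore optimal, and they earn $625/64$.

To relate the optimum to network position, recall from CBO the weighted form of the centrality of Bonacich (1987), $\tilde{\mathcal K}(G,D,\mathbf v)=(I-GD)^{-1}\mathbf v$.

**Theorem 2.** *In the setting of Theorem 1, let utilities be linear-quadratic and let $\mathbf p^*$ be optimal. Put $G_\theta=\Theta G$, $\Lambda_\theta=\Theta\Lambda$ and $\mathbf v_\theta=\frac12[\mathbf a-c\mathbf 1+(\Theta-I)(\mathbf a-\mathbf p^*)]$. Then*
$$(I+\Theta)\,\mathbf p^*=\Theta\mathbf a+c\mathbf 1+\big(G_\theta-G_\theta^T\big)\Lambda_\theta^{-1}\,\tilde{\mathcal K}\Big(\frac{G_\theta+G_\theta^T}2,\Lambda_\theta^{-1},\mathbf v_\theta\Big).$$

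The vector $\mathbf v_\theta$ involves $p_i^*$ only where that price equals a floor or a cap. So the decomposition into a nominal price, a markup and a discount survives, with centrality measured in the network $\Theta G$. The case $\Theta=I$ gives the exact range of validity of (2).

**Corollary 1.** *Let Assumptions 1 and 2 hold, with linear-quadratic utilities and $\mathbf P=\mathbb R^n$. If $\Lambda-\frac{G+G^T}2$ is positive definite, then (2) is the unique optimum. Otherwise the profit is unbounded.*

It remains to find which bounds bind. Consider the problem
$$\max\ F(\mathbf x)=\sum_ix_i\big(\min\{\phi_i(\mathbf x),h_i\}-c\big)\quad\text{over}\quad X=\{\mathbf x\ge\mathbf 0:\phi(\mathbf x)\ge\boldsymbol\ell\}, \tag{4}$$
in which the seller may ration an agent whose price is capped.

**Theorem 3.** *Let Assumptions 1, 2 and 3 hold with finite floors. Then $\mathbf x^*$ is the unique solution of (4). In the variables $q_i=x_i^2$, the feasible set of (4) is convex and its objective is strongly concave. For linear-quadratic utilities with rational data, $\mathbf p^*$ is rational and can be computed exactly in polynomial time.*

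### 4.2. Price Sets with a Gap

From now on utilities are linear-quadratic. Given weights $W_{ij}\ge0$ with $W_{ii}=0$, MAX-DICUT asks to maximize
$$\operatorname{cut}(\sigma)=\sum_{i,j}W_{ij}\sigma_i(1-\sigma_j),\qquad \sigma\in\{0,1\}^n.$$
MAX-CUT is the case $W=W^T$. We use the following known results.

- MAX-DICUT has a randomized polynomial time $0.87446$-approximation. Under the Unique Games Conjecture (UGC), the ratio $0.87461$ is NP-hard (Brakensiek et al. 2023).
- Without the UGC, every ratio above $12/13$ is NP-hard for MAX-DICUT (Trevisan et al. 2000, Håstad 2001).
- Under the UGC, every ratio above $\alpha_{GW}=\min_{0<\omega\le\pi}\frac{2\omega}{\pi(1-\cos\omega)}\approx0.87856$ is NP-hard for MAX-CUT (Khot et al. 2007).

A recent preprint announces a proof of the UGC (OpenAI 2026). Our reductions do not depend on it.

**Theorem 4.** *Fix a set $P\subseteq\mathbb R$ that contains two rationals $p_L<p_H$ and no point strictly between them. Suppose that a polynomial time algorithm earns a fraction $\alpha>0$ of the optimal profit on all instances that have $\mathbf P=P^n$, $c=p_L$, $a_i>p_H$, $b_i>\sum_jg_{ij}$ and bounded profit. Then MAX-DICUT has an $(\alpha-\epsilon)$-approximation for every $\epsilon>0$. If the algorithm works only for symmetric $G$, the same conclusion holds for MAX-CUT.*

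Hence the algorithm of Theorem 3 extends to no such set, even approximately, unless P = NP.

### 4.3. The Case of Finite Menus

Now let each $P_i$ be a finite list with smallest element $\ell_i$ and largest element $h_i$, and let all data be rational.

**Assumption 4.** *$A(\mathbf a-\mathbf h)\ge\mathbf 0$.*

This says that the highest prices do not push any demand below zero. It is weaker than the requirement $p_H<\min_ia_i$ of CBO. Let $\Pi_{\max}$ and $\Pi_{\min}$ be the largest and smallest profits over $\mathbf P$. Define $\boldsymbol\mu=(\boldsymbol\ell+\mathbf h)/2$, $\boldsymbol\delta=(\mathbf h-\boldsymbol\ell)/2$, $\hat{\mathbf a}=\mathbf a-\boldsymbol\mu$, $\hat{\mathbf c}=\boldsymbol\mu-c\mathbf 1$ and
$$m=\boldsymbol\delta^TA\boldsymbol\delta+\boldsymbol\delta^T\big|A\hat{\mathbf a}-A^T\hat{\mathbf c}\big|-\hat{\mathbf c}^TA\hat{\mathbf a}.$$

**Theorem 5.** *Let Assumptions 1 and 4 hold.*

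1. *Any polynomial time $\alpha$-approximation for MAX-DICUT yields a polynomial time algorithm whose output $\mathbf p\in\mathbf P$ satisfies*
$$E[\Pi(\mathbf p)]-\Pi_{\min}\ge\alpha\,(\Pi_{\max}-\Pi_{\min}).$$
2. *For every $\epsilon>0$, a randomized polynomial time algorithm finds $\mathbf p\in\mathbf P$ with*
$$E[\Pi(\mathbf p)]+m\ge(\alpha_{GW}-\epsilon)(\Pi_{\max}+m).$$
*If $G$ is symmetric and $P_i\subseteq[c,a_i]$ for all $i$, then $m\le0$.*

Part 2 extends Theorem 7 of CBO from two prices to arbitrary menus at no cost in the ratio. (The constant printed there has an extra term $-2\delta^2\operatorname{Trace}(A)$, which must be dropped. For $G=0$ and $a_i+c=p_L+p_H$ the profit is constant and the printed inequality fails.)

In directed networks $m$ can be positive. With a single link, $c=p_L$ and $a_i$ close to $p_H$, it approaches $\Pi_{\max}/2$, and the shifted bound certifies less than 82% of the optimum. Part 1 certifies 87.446% whenever $\Pi_{\min}\ge0$, in particular whenever no listed price is below cost.

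For $P=\{p_L,p_H\}$, the instances of Theorem 4 satisfy Assumption 4 and have $\Pi_{\min}=0$ and $P\subseteq[c,a_i]$. Theorems 4 and 5 therefore combine as follows.

**Corollary 2.** *Under Assumptions 1 and 4 and $\Pi_{\min}\ge0$, the supremum of the ratios achievable in randomized polynomial time is the same for menu pricing as for MAX-DICUT. Under the UGC, the ratio $0.87461$ is NP-hard even for two prices. For symmetric networks with $P_i\subseteq[c,a_i]$, every ratio below $\alpha_{GW}$ is achievable, and under the UGC every ratio above it is NP-hard.*

In particular, the figure of 88% that the abstract of CBO gives for all instances with nonnegative profits is out of reach for directed networks under the UGC.

## 5. What is network information worth without subsidies?

Let $P_i=[c,\infty)$, and put $\mathbf v=\mathbf a-c\mathbf 1$ and $\bar{\mathbf x}=A\mathbf v$. A seller who ignores the network charges $(\mathbf a+c\mathbf 1)/2$ and earns $\Pi_0=\frac14\mathbf v^T\bar{\mathbf x}$. Let $\Pi_N$ be the optimal profit. Define $\mathbf U$ by
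$$U_i=\max\Big\{\bar x_i,\ \frac1{2b_i}\sum_jg_{ji}U_j\Big\},\qquad i\in\mathcal I. \tag{5}$$
This is an optimal stopping equation. At each agent, the seller either collects value or lets it pass to those whom the agent influences.

**Theorem 6.** *Under Assumptions 1 and 2, equation (5) has a unique solution, and*
$$\frac{\mathbf v^T\mathbf U}{\mathbf v^T\bar{\mathbf x}}\le\frac{\Pi_N}{\Pi_0}\le2\,\frac{\mathbf v^T\mathbf U}{\mathbf v^T\bar{\mathbf x}}.$$

The lower bound is attained by the star of Subsection 4.1, a network to which the spectral bounds of CBO do not apply.

## 6. Conclusions

The difficulty of pricing in a network with positive externalities depends on the shape of the admissible price sets. With intervals, the optimum is unique and efficiently computable even when the profit is not concave. With a gap the problem is hard, and for finite menus it is exactly as hard to approximate as MAX-DICUT.

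Our argument for intervals uses the concavity of marginal utilities and the inequalities $a_i>\max\{c,\ell_i\}$. It does not cover convex marginal utilities, or consumers who buy only because their neighbors do. We leave these cases open.

## Appendix

We use the following facts about a square matrix $N$ with nonpositive off-diagonal entries (Berman and Plemmons 1994, Chapter 6). If $N\mathbf w>\mathbf 0$ for some $\mathbf w>\mathbf 0$, then $N$ and its principal submatrices have nonnegative inverses. If $N$ is symmetric, such a $\mathbf w$ exists if and only if $N$ is positive definite.

### Proof of Lemma 1

Since $\partial\phi_i/\partial x_i\le-2b_i$, agent $i$ has a unique best response $\beta_i(\mathbf x)$, and (1) says that $\mathbf x=\beta(\mathbf x)$. If $\beta_i(\mathbf x)>\beta_i(\mathbf x')$, then
$$\phi_i(\beta_i(\mathbf x),\mathbf x_{-i})=p_i\ge\phi_i(\beta_i(\mathbf x'),\mathbf x'_{-i}).$$
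The derivative bounds then give $2b_i|\beta_i(\mathbf x)-\beta_i(\mathbf x')|\le\sum_jg_{ij}|x_j-x_j'|$.

The vector $\mathbf w=A\mathbf 1$ is positive and satisfies $\Lambda^{-1}G\mathbf w<\mathbf w$. So $\beta$ is a contraction of $\mathbb R^n_+$ in the norm $\max_i|x_i|/w_i$, and it has exactly one fixed point. The last claim follows from $M(\mathbf x)\mathbf w\ge(\Lambda-G)\mathbf w=\mathbf 1$. ∎

### Proof of Theorem 1

We first show that the seller gains nothing from rationing.

**Lemma 2.** *Let the floors be finite. Then $X$ is nonempty and compact, and $\mathbf x\le A(\mathbf a-\boldsymbol\ell)$ on $X$. For $\mathbf p\in\mathbf P$ we have $\mathbf x(\mathbf p)\in X$ and $F(\mathbf x(\mathbf p))=\Pi(\mathbf p)$. Every solution $\mathbf x$ of (4) satisfies $\mathbf x>\mathbf 0$ and $\phi(\mathbf x)\in\mathbf P$.*

*Proof.* The set $X$ is closed and contains $\mathbf 0$. Integrating the derivative bounds from $\mathbf 0$ to $\mathbf x$ gives $\phi(\mathbf x)\le\mathbf a-(\Lambda-G)\mathbf x$. Since $A\ge0$, the bound on $X$ follows. As $\phi_i$ is nondecreasing in $\mathbf x_{-i}$, we also have
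$$x_i=0\ \Longrightarrow\ \phi_i(\mathbf x)\ge a_i>\max\{c,\ell_i\}. \tag{6}$$
The second claim follows from (1) and (6).

Let $\mathbf x\in X$, and suppose that $x_i=0$ or $\phi_i(\mathbf x)>h_i$. In both cases $\phi_i(\mathbf x)>\ell_i$. A small increase of $x_i$ thus preserves the $i$th constraint. It also strictly increases the $i$th term of $F$, by (6) and $h_i>c$. It lowers no $\phi_j$ with $j\neq i$, so the other constraints still hold and the other terms do not decrease. Hence $\mathbf x$ does not solve (4). ∎

*Existence.* Let the floors be finite and let $\mathbf x$ solve (4). By (1), $\mathbf x$ is the equilibrium at the prices $\phi(\mathbf x)$. By Lemma 2 these prices are feasible and optimal. In particular, the two problems have the same value.

*Optimal prices are balanced.* Let $\mathbf p$ be optimal. It remains optimal if each infinite floor is replaced by $\min\{p_i,a_i\}-1$. Then $\mathbf x=\mathbf x(\mathbf p)$ solves (4), so $\mathbf x>\mathbf 0$ and $\phi(\mathbf x)=\mathbf p$. By Lemma 1 and the inverse function theorem, the equilibrium map agrees near $\mathbf p$ with the local inverse of $\phi$. Its Jacobian at $\mathbf p$ is $-M(\mathbf x)^{-1}$. Therefore
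$$\frac{\partial\Pi}{\partial p_i}=x_i-z_i=x_i(1-\theta_i).$$
Optimality forces $p_i=\ell_i$ when this derivative is negative, and $p_i=h_i$ when it is positive.

For the rest of the proof, let $\mathbf p^*$ be balanced. By (1) and Definition 1,
$$\phi(\mathbf x^*)=\mathbf p^*,\qquad M^T\Theta\mathbf x^*=M^T\mathbf z=\mathbf p^*-c\mathbf 1. \tag{7}$$

*The weights are positive.* Let $S=\{i:\theta_i<1\}$. For $j\notin S$ we have $z_j\ge x_j^*>0$. For $i\in S$ we have $p_i^*=h_i>c$, so (7) gives
$$\sum_{j\in S}M_{ji}z_j=h_i-c-\sum_{j\notin S}M_{ji}z_j>0.$$
The principal submatrix $M_S$ has a nonnegative inverse, and that inverse has no zero column. Hence $\mathbf z_S>\mathbf 0$.

*The matrix $Q=\Theta M+M^T\Theta$ is positive definite.* It is symmetric, and its off-diagonal entries are nonpositive. Concavity of the $\phi_i$ gives
$$\phi(\mathbf x)\le\mathbf p^*-M(\mathbf x-\mathbf x^*)\qquad\text{for all }\mathbf x\ge\mathbf 0. \tag{8}$$
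At $\mathbf x=\mathbf 0$ this reads $M\mathbf x^*\ge\mathbf a-\mathbf p^*$. Together with (7), it yields
$$(Q\mathbf x^*)_i\ge\theta_i(a_i-p_i^*)+p_i^*-c=
\begin{cases}
a_i-c+(\theta_i-1)(a_i-\ell_i)&\text{if }\theta_i>1,\\
a_i-c&\text{if }\theta_i=1,\\
\theta_i(a_i-c)+(1-\theta_i)(h_i-c)&\text{if }\theta_i<1.
\end{cases}$$
All three expressions are positive. Since $\mathbf x^*>\mathbf 0$, the matrix $Q$ is positive definite.

*Inequality (3).* Let $\mathbf p\in\mathbf P$, $\mathbf x=\mathbf x(\mathbf p)$ and $\mathbf d=\mathbf x-\mathbf x^*$. Because $\mathbf p^*$ is balanced, $(\theta_i-1)(p_i-p_i^*)\ge0$ for all $i$. Using this, then (1), then (8), we obtain
$$x_i(p_i-p_i^*)\le\theta_ix_i(p_i-p_i^*)=\theta_ix_i(\phi_i(\mathbf x)-p_i^*)\le-\theta_ix_i(M\mathbf d)_i.$$
By (7), $\mathbf x^T(\mathbf p^*-c\mathbf 1)=\Pi(\mathbf p^*)+(\mathbf x^*)^T\Theta M\mathbf d$. Summing the inequalities and adding this identity gives
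$$\Pi(\mathbf p)\le\Pi(\mathbf p^*)+(\mathbf x^*-\mathbf x)^T\Theta M\mathbf d=\Pi(\mathbf p^*)-\tfrac12\mathbf d^TQ\mathbf d.$$
This is (3), and it shows that $\mathbf p^*$ is optimal. If $\mathbf p$ is also optimal, then $\mathbf d=\mathbf 0$, and (1) gives $\mathbf p=\phi(\mathbf x^*)=\mathbf p^*$. ∎

### Proof of Theorem 2

For linear-quadratic utilities, (7) becomes
$$\Theta(\mathbf a-\mathbf p^*)=(\Lambda_\theta-G_\theta)\mathbf x^*,\qquad \mathbf p^*-c\mathbf 1=(\Lambda_\theta-G_\theta^T)\mathbf x^*.$$
Adding the two equations gives $Q\mathbf x^*=2\mathbf v_\theta$. Since $Q$ is invertible,
$$\mathbf x^*=\Lambda_\theta^{-1}\tilde{\mathcal K}\Big(\frac{G_\theta+G_\theta^T}2,\Lambda_\theta^{-1},\mathbf v_\theta\Big).$$
Subtracting them gives $(I+\Theta)\mathbf p^*=\Theta\mathbf a+c\mathbf 1+(G_\theta-G_\theta^T)\mathbf x^*$. ∎

### Proof of Corollary 1

Let $N=\Lambda-\frac{G+G^T}2$. If $N$ is positive definite, then $\mathbf x=N^{-1}(\mathbf a-c\mathbf 1)/2$ is positive, and (2) is the vector $\mathbf p=\phi(\mathbf x)$. Since $(\Lambda-G)^T\mathbf x=\mathbf p-c\mathbf 1$, all weights equal one and Theorem 1 applies.

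Otherwise $\mathbf x^TN\mathbf x\le0$ for some $\mathbf x\ne\mathbf 0$. Taking absolute values of the entries does not increase this form, so we may assume $\mathbf x\ge\mathbf 0$. The prices $\phi(t\mathbf x)$ earn $t(\mathbf a-c\mathbf 1)^T\mathbf x-t^2\mathbf x^TN\mathbf x$, which tends to infinity with $t$. ∎

### Proof of Theorem 3

The first claim follows from Lemma 2 and Theorem 1.

*Convexity.* A differentiable concave function is the minimum of its tangent planes. Thus
$$\phi_i(\mathbf x)=\min_{\xi\ge\mathbf 0}\{\alpha_i(\xi)-(M(\xi)\mathbf x)_i\},$$
where each intercept satisfies $\alpha_i(\xi)\ge\phi_i(\mathbf 0)=a_i$. For any $\kappa\le a_i$, it follows that
$$x_i(\phi_i(\mathbf x)-\kappa)=\min_{\xi\geq\mathbf 0}\Big\{(\alpha_i(\xi)-\kappa)\sqrt{q_i}-M_{ii}(\xi)q_i+\sum_{j\ne i}|M_{ij}(\xi)|\sqrt{q_iq_j}\Big\}$$
is concave in $\mathbf q$. By (6), the constraint $\phi_i(\mathbf x)\ge\ell_i$ is equivalent to $x_i(\phi_i(\mathbf x)-\ell_i)\ge0$. The feasible set is therefore convex in $\mathbf q$.

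Let $\eta=\min_i\min\{a_i-c,h_i-c\}>0$ and $R=\max_i(A(\mathbf a-\boldsymbol\ell))_i$. The choice $\kappa=c+\eta$ shows that $F-\eta\sum_i\sqrt{q_i}$ is concave in $\mathbf q$. Since $q_i\le R^2$ on the feasible set, $F$ is strongly concave with modulus $\eta/(4R^3)$. In particular,
$$F(\mathbf x^*)-F(\mathbf x)\ge\frac{\eta}{8R^3}\|\mathbf q-\mathbf q^*\|^2\qquad\text{for }\mathbf x\in X. \tag{9}$$

*Rationality.* Let utilities be linear-quadratic and let $J=\{i:\ell_i<p_i^*<h_i\}$. Near $\mathbf p^*$ the profit equals $(\mathbf p-c\mathbf 1)^TA(\mathbf a-\mathbf p)$. With the other prices held at their bounds, $\mathbf p_J^*$ is a strict local maximum of this quadratic. It is thus the unique solution of the linear first-order equations. Hence $\mathbf p^*$, $\mathbf x^*$ and $\mathbf q^*$ are rational, with encoding length at most a number $L$ that is polynomial in the input size.

*Algorithm.* Put $T=1+R\max_i|\ell_i-c|$. In the variables $q_i,s_i,t_i$ and $s_{ij}$ for $i\neq j$, write $e_i=\sum_{j\neq i}g_{ij}s_{ij}-2b_iq_i$. Let $\mathcal B$ be the convex set defined by
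$$0\le q_i\le R^2,\qquad s_i^2\le q_i,\qquad s_{ij}^2\le q_iq_j,\qquad (a_i-\ell_i)s_i+e_i\ge0,$$
$$-T\le t_i\le(a_i-c)s_i+e_i,\qquad t_i\le(h_i-c)s_i\ \text{ if }h_i<\infty.$$
Raising $s_i$ to $\sqrt{q_i}$ and $s_{ij}$ to $\sqrt{q_iq_j}$ preserves all constraints. So each point of $\mathcal B$ gives a vector $\mathbf x=\sqrt{\mathbf q}\in X$ with $F(\mathbf x)\ge\sum_it_i$. Conversely, $\mathbf x^*$ gives a point of $\mathcal B$ with $\sum_it_i=F(\mathbf x^*)$.

Membership of a rational point in $\mathcal B$ can be tested exactly. The point $s_i=\nu$, $q_i=2\nu^2$, $s_{ij}=0$, $t_i=-1/2$ satisfies all constraints strictly, for a small rational $\nu>0$ of polynomial length. Hence $\mathcal B$ lies between two balls around this point whose radii have polynomial length. Over such a set, a linear function can be maximized to within $\epsilon$, at a feasible point, in time polynomial in the input size and $\log(1/\epsilon)$ (Grötschel et al. 1988, Section 4.3).

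By (9), maximizing $\sum_it_i$ in this way determines each $q_i^*$ to within $2^{-2L-2}$ in polynomial time. Continued fractions then recover $q_i^*$ exactly. Taking square roots gives $\mathbf x^*$, and $\mathbf p^*=\phi(\mathbf x^*)$. ∎

### Proof of Theorem 4

Applying one increasing affine map to $\mathbf a$, $c$ and all prices multiplies the profit by a positive constant. So we may assume $p_L=0$ and $p_H=1$. Scale a MAX-DICUT instance so that $\sum_{i,j}W_{ij}=1$. A random cut shows that its optimum $C^*$ is at least $1/4$.

For a rational $0<\epsilon\le1/4$, take $\Lambda=I$, $G=\epsilon W$, $c=0$ and $a_i=1+\epsilon^2/n$. Then $b_i=1/2>\sum_jg_{ij}$, and $G$ is symmetric if $W$ is. At equilibrium,
$$x_i=\max\{1+e_i-p_i,0\},\qquad\text{where}\quad e_i=\epsilon^2/n+\epsilon(W\mathbf x)_i>0.$$
For $\mathbf p\in\{0,1\}^n$ this gives $\Pi(\mathbf p)=\sum_ip_ie_i\ge\epsilon\operatorname{cut}(\mathbf p)$. The optimal profit is therefore at least $\epsilon C^*$.

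Now take any $\mathbf p\in P^n$. Set $\sigma_i=1$ if $p_i\ge1$, and $\sigma_i=0$ if $p_i\le0$. Let $T=\max\{0,-\min_ip_i\}$ and $\bar e=\sum_ie_i$. Then
$$x_j\le1-\sigma_j+T+\bar e\qquad\text{for all }j.$$
It follows that $\bar e\le\epsilon^2+\epsilon(1+T+\bar e)$, and so $\bar e\le2\epsilon(1+T)$. It also follows that
$$\sum_i\sigma_ie_i\le\epsilon^2+\epsilon\operatorname{cut}(\sigma)+\epsilon(T+\bar e).$$

An agent with $\sigma_i=1$ buys at most $e_i$, and buys only if $p_i<1+e_i$. She contributes at most $e_i+e_i^2$ to the profit. The agents with $\sigma_i=0$ together contribute at most $-T(1+T)$. Therefore
$$\begin{aligned}\Pi(\mathbf p)-\epsilon\operatorname{cut}(\sigma)&\le\epsilon^2+\epsilon(T+\bar e)+\bar e^2-T(1+T)\\&\le7\epsilon^2-(1-\epsilon-10\epsilon^2)T-(1-4\epsilon^2)T^2\le7\epsilon^2.\end{aligned}$$
In particular the profit is bounded, so the assumed algorithm applies. Its output gives a cut of (expected) weight at least $\alpha C^*-7\epsilon\ge(\alpha-28\epsilon)C^*$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

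### Proof of Theorem 5

By Assumption 4, $A(\mathbf a-\mathbf p)\geq\mathbf 0$ on $\mathbf P$, so this vector is $\mathbf x(\mathbf p)$. Write $p_i=\mu_i+\delta_iy_i$, where $y_i$ ranges over a list
$$-1=t_{i0}<t_{i1}<\dots<t_{iK_i}=1.$$
If $\delta_i=0$, use the list $\{-1,1\}$. Put $w_{ik}=(t_{ik}-t_{i,k-1})/2$. Then $\sum_kw_{ik}=1$, and for $0\le\kappa\le K_i$,
$$\sum_{k\le\kappa}w_{ik}-\sum_{k>\kappa}w_{ik}=t_{i\kappa}. \tag{10}$$
Let $B_{ij}=\delta_iA_{ij}\delta_j\ge0$ and $\gamma_i=\delta_i(A\hat{\mathbf a}-A^T\hat{\mathbf c})_i$. Expanding the profit gives
$$\Pi(\mathbf p)+m=\sum_i(|\gamma_i|+\gamma_iy_i)+\sum_{i,j}B_{ij}(1-y_iy_j). \tag{11}$$

**Part 1.** Let $\tau_i=(1+y_i)/2$. Add a source $0$ with $\tau_0=1$ and a sink $n+1$ with $\tau_{n+1}=0$. Up to affine terms, $-y_iy_j$ equals $4\tau_i(1-\tau_j)$. Up to a constant, any multiple of $\tau_i$ is a nonnegative multiple of $\tau_i(1-\tau_{n+1})$ or of $\tau_0(1-\tau_i)$. Hence $\Pi$ is a constant plus $\sum_{i,j}C_{ij}\tau_i(1-\tau_j)$, with capacities $C_{ij}\ge0$.

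Compute a maximum flow $f$ from the source to the sink, written so that $f_{ij}=-f_{ji}\le C_{ij}$. By skew-symmetry and flow conservation, $\sum_{i,j}f_{ij}\tau_i(1-\tau_j)$ equals the value of the flow for every $\tau$. With $r_{ij}=C_{ij}-f_{ij}\ge0$, we obtain
$$\Pi(\mathbf p)-\Pi_{\min}=\sum_{i,j}r_{ij}\tau_i(1-\tau_j). \tag{12}$$
Indeed, the two sides differ by a constant. The right side is nonnegative, and it vanishes at the indicator of a minimum cut, which corresponds to feasible prices. Arcs into the source or out of the sink contribute nothing to (12), and we delete them.

Form a MAX-DICUT instance as follows. Replace agent $i$ by a block of vertices $(i,1),\dots,(i,K_i)$. Treat the source and the sink as blocks of one vertex with $w=1$. Draw an arc of weight $r_{ij}w_{ik}w_{jl}$ from $(i,k)$ to $(j,l)$ if $i\ne j$, or if $i=j$ and $k<l$. For an assignment $\sigma$, put $\tau_i=\sum_kw_{ik}\sigma_{ik}$. Then
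$$\operatorname{cut}(\sigma)=\sum_{i\ne j}r_{ij}\tau_i(1-\tau_j)+\sum_ir_{ii}\sum_{k<l}w_{ik}w_{il}\sigma_{ik}(1-\sigma_{il}).$$

Call $\sigma$ *sorted* if it is $1$ at the source, $0$ at the sink, and nonincreasing along every block. By (10), sorted assignments correspond to feasible vectors $\mathbf y$. For them the last inner sum equals $\tau_i(1-\tau_i)$, so the cut weight equals (12). It remains to sort an arbitrary assignment in polynomial time without losing weight.

Setting the source to $1$ and the sink to $0$ loses nothing. Next fix all blocks except block $i$, and drop the index $i$. Up to a constant, the cut weight is
$$\lambda\sum_kw_k\sigma_k+r\sum_{k<l}w_kw_l\sigma_k(1-\sigma_l)$$
for some real $\lambda$. Among the maximizers of this expression, take one with the most ones. Suppose that $\sigma_k=0$ and $\sigma_{k+1}=1$, and let
$$\Delta=\lambda+r\sum_{l>k+1}w_l(1-\sigma_l)-r\sum_{l<k}w_l\sigma_l.$$
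Changing $\sigma_k$ to $1$ adds $w_k\Delta$. Changing $\sigma_{k+1}$ to $0$ instead adds $-w_{k+1}\Delta$. The first change contradicts our choice if $\Delta\ge0$, and the second does if $\Delta<0$.

So one of the $K_i+1$ nonincreasing patterns is optimal for the block, and we can try them all. Treating the blocks in turn sorts $\sigma$ without loss. Thus the maximum cut weight is $\Pi_{\max}-\Pi_{\min}$, and any $\sigma$ yields prices with $\Pi(\mathbf p)-\Pi_{\min}\ge\operatorname{cut}(\sigma)$. This proves Part 1.

**Part 2.** We need a lemma from plane geometry.

**Lemma 3.** *Let $-1=t_0<\dots<t_K=1$ and $w_k=(t_k-t_{k-1})/2$. Let $\zeta\in\mathbb C$ satisfy $\operatorname{Im}\zeta\ge0$, $|\zeta|\le1$, and $|\zeta-\frac{t_{k-1}+t_k}2|\ge w_k$ for all $k$. Then one can construct angles $0\le\omega_1\le\dots\le\omega_K\le\pi$ with $\zeta=\sum_kw_ke^{\mathrm i\omega_k}$.*

*Proof.* If $K=1$, then $|\zeta|=1$ and the claim is clear. Otherwise, let $D_k$ be the closed disc with diameter $[-1,t_k]$. Take the least $k\ge2$ with $\zeta\in D_k$. Then $\zeta$ is not interior to $D_{k-1}$, by minimality if $k>2$ and by hypothesis if $k=2$.

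Put $r=w_1+\dots+w_{k-1}$, $s=w_k$ and $\xi=\zeta+(1-t_k)/2$. The two facts about the discs and the $k$th hypothesis read
$$|\xi|\le r+s,\qquad|\xi+s|\ge r,\qquad|\xi-r|\ge s. \tag{13}$$
It suffices to write $\xi=re^{\mathrm i\omega}+se^{\mathrm i\omega'}$ with $0\le\omega\le\omega'\le\pi$. We then use $\omega$ for the indices below $k$, $\omega'$ for $k$, and $\pi$ for the indices above $k$.

By (13), $|r-s|\le|\xi|\le r+s$. If $\xi=0$, take $\omega=0$ and $\omega'=\pi$. Otherwise form the possibly degenerate triangle with sides $r$, $s$ and $|\xi|$. Let $\beta$ and $\beta'$ be its angles opposite $s$ and $r$, and let $\psi=\arg\xi\in[0,\pi]$. Then
$$\xi=re^{\mathrm i(\psi-\beta)}+se^{\mathrm i(\psi+\beta')}.$$
By the law of cosines, $|\xi-r|\ge s$ gives $\psi\ge\beta$, and $|\xi+s|\ge r$ gives $\pi-\psi\ge\beta'$. ∎

Consider the following semidefinite program in vectors $\nu_0,\dots,\nu_n\in\mathbb R^{n+1}$:
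$$\begin{aligned}\max\quad&\sum_i(|\gamma_i|+\gamma_i\,\nu_0\cdot\nu_i)+\sum_{i,j}B_{ij}(1-\nu_i\cdot\nu_j)\\ \text{s.t.}\quad&\|\nu_0\|^2=1,\qquad\|\nu_i\|^2\le1,\qquad\Big\|\nu_i-\frac{t_{i,k-1}+t_{ik}}2\nu_0\Big\|^2\ge w_{ik}^2\quad\text{for all }i,k.\end{aligned}$$
The vectors $\nu_i=y_i\nu_0$ are feasible. By (11), the optimal value is at least $\Pi_{\max}+m$.

Given a solution, write $\nu_i=\alpha_i\nu_0+\beta_i\mathbf e_i$, where $\beta_i\ge0$ and $\mathbf e_i$ is a unit vector orthogonal to $\nu_0$. Apply Lemma 3 to $\alpha_i+\mathrm i\beta_i$. This gives unit vectors
$$\mathbf u_{ik}=\cos\omega_{ik}\,\nu_0+\sin\omega_{ik}\,\mathbf e_i\qquad\text{with}\qquad\nu_i=\sum_kw_{ik}\mathbf u_{ik}.$$
Draw a standard Gaussian vector $\mathbf g$, and set
$$\chi_{ik}=\operatorname{sign}(\mathbf g\cdot\nu_0)\operatorname{sign}(\mathbf g\cdot\mathbf u_{ik}),\qquad y_i=\sum_kw_{ik}\chi_{ik}.$$
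The vectors $\mathbf u_{i1},\dots,\mathbf u_{iK_i}$ lie in order on a half circle from $\nu_0$ to $-\nu_0$. Almost surely, the hyperplane orthogonal to $\mathbf g$ crosses this half circle exactly once. So $\chi_{ik}$ is nonincreasing in $k$, and by (10), $y_i$ belongs to the list of agent $i$.

Two unit vectors at angle $\omega$ are separated with probability $\omega/\pi$, and $2\omega/\pi\ge\alpha_{GW}(1-\cos\omega)$. Hence for all $i$ and $j$, including $i=j$,
$$E[1-y_iy_j]=\sum_{k,l}w_{ik}w_{jl}\,E[1-\chi_{ik}\chi_{jl}]\ge\alpha_{GW}(1-\nu_i\cdot\nu_j).$$
In the same way, $E[1\pm y_i]\ge\alpha_{GW}(1\pm\nu_0\cdot\nu_i)$. Substituting in (11) proves the guarantee. As in Goemans and Williamson (1995), $\epsilon$ absorbs the finite precision of the computation.

Finally, let $G$ be symmetric and $P_i\subseteq[c,a_i]$. Then $\hat{\mathbf a}=\boldsymbol\delta+\mathbf a'$ and $\hat{\mathbf c}=\boldsymbol\delta+\mathbf c'$ with $\mathbf a',\mathbf c'\ge\mathbf 0$. Since $A=A^T\geq0$,
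$$m=\boldsymbol\delta^T|A(\mathbf a'-\mathbf c')|-\boldsymbol\delta^TA(\mathbf a'+\mathbf c')-(\mathbf c')^TA\mathbf a'\le0.\qquad∎$$

### Proof of Theorem 6

Let $M=\Lambda-G$. The right side of (5) is a contraction in the norm $\max_i|U_i|/(A^T\mathbf 1)_i$, so $\mathbf U$ exists and is unique. It satisfies $\mathbf U\ge\bar{\mathbf x}$ and $M^T\mathbf U\ge\mathbf 0$, and in each coordinate one of these is an equality.

For the lower bound, let $\mathbf r=\frac12M^T\mathbf U\ge\mathbf 0$ and $\mathbf p=c\mathbf 1+\mathbf r$. Then $\mathbf r^T\mathbf U=\mathbf r^T\bar{\mathbf x}$, and (1) gives $\mathbf x(\mathbf p)\ge\bar{\mathbf x}-A\mathbf r$. Therefore
$$\Pi_N\ge\mathbf r^T\bar{\mathbf x}-\mathbf r^TA\mathbf r=\mathbf r^T\bar{\mathbf x}-\tfrac12\mathbf U^T\mathbf r=\tfrac12\mathbf r^T\bar{\mathbf x}=\tfrac14\mathbf U^T\mathbf v.$$

For the upper bound, let $\mathbf r=\mathbf p^*-c\mathbf 1\ge\mathbf 0$. By Theorem 1, $M\mathbf x^*=\mathbf v-\mathbf r$. Put $\kappa_i=x_i^*/\bar x_i$ and $\psi_i=\kappa_i^2\bar x_i$. Since $\kappa_j^2\ge2\kappa_i\kappa_j-\kappa_i^2$,
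$$(M\psi)_i\le2\kappa_i(M\mathbf x^*)_i-\kappa_i^2(M\bar{\mathbf x})_i=(2\kappa_i-\kappa_i^2)v_i-2\kappa_ir_i\le v_i-2\kappa_ir_i.$$
Consequently,
$$2\Pi_N=\sum_i2\kappa_ir_i\bar x_i\le\sum_i2\kappa_ir_iU_i\le\mathbf U^T\mathbf v-\psi^TM^T\mathbf U\le\mathbf U^T\mathbf v.$$
Dividing both bounds by $\Pi_0=\frac14\mathbf v^T\bar{\mathbf x}$ completes the proof. ∎
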